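\documentclass[leqno, a4paper, 12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cX{{\mathcal X}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fl{{\mathfrak l}}
\newcommand\kb{{\bar{k}}}
\newcommand\aff{{\rm aff}}
\newcommand\ant{{\rm ant}}
\newcommand\red{{\rm red}}
\newcommand\gr{{\rm gr}}
\newcommand\Ad{{\rm Ad}}
\newcommand\End{{\rm End}}
\newcommand\Gal{{\rm Gal}}
\newcommand\GL{{\rm GL}}
\newcommand\Hom{{\rm Hom}}
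\newcommand\Lie{{\rm Lie}}
\newcommand\SL{{\rm SL}}
\newcommand\Spec{{\rm Spec}}

\title{On smooth equivariant compactifications of homogeneous spaces
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
Every homogeneous space under a smooth algebraic group $G$ over a perfect
field has a smooth projective equivariant compactification with simple
normal crossings boundary, provided the characteristic exceeds an explicit
bound depending only on the root system of $G$. For $\GL_n$ the bound is
$2n+1$. The stabilizer may be any subgroup scheme, and for reductive $G$
the field may be imperfect. For the group itself, under left and right
translations, no bound is needed.
\end{abstract}

\section{Introduction}
\label{sec:int}

Let $G$ be a smooth algebraic group over a field of characteristic $p>0$,
and $X$ a homogeneous space under $G$. By an \emph{snc compactification}
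of $X$ we mean a smooth projective $G$-scheme containing $X$ as a dense
$G$-stable open subset, whose complement is a union of smooth divisors
with normal crossings. In characteristic $0$, such compactifications come
from equivariant resolution of singularities. Brion showed that every
quotient $G/H$ has a projective equivariant compactification, and recorded
the existence of a regular one as an open question
\cite[Thm.~4.13, Rem.~4.14]{Brion}. We answer this question for all
stabilizers, outside an explicit finite set of characteristics.

Attach to each irreducible root system a number as follows:
\[
\begin{array}{ccccccccc}
A_r & B_r\ (r \geq 3) & C_r\ (r \geq 2) & D_r\ (r \geq 4)
& G_2 & F_4 & E_6 & E_7 & E_8 \\
r+1 & 2r+1 & 2r & 2r & 7 & 26 & 27 & 56 & 248
\end{array}
\]
Let $n(G)$ be the largest of these numbers for the simple factors of the
maximal semisimple quotient of $G^0$ over an algebraic closure. Put
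$n(G)=0$ if $G^0$ is solvable.

\begin{theorem}\label{thm:main}
Let $G$ be a smooth algebraic group over a field of characteristic
$p > 2n(G)+1$. Assume that the field is perfect or that $G^0$ is
reductive. Then every homogeneous space under $G$ has an snc
compactification.
\end{theorem}

The stabilizers may be nonreduced, or finite of order divisible by $p$,
and $X$ need not have a rational point. The group need not be affine or
connected. The bound is insensitive to the radical of $G$, so it does not
depend on $\dim(X)$, and it is empty for solvable groups. Some assumption
is necessary over imperfect fields, where certain forms of $\bG_a$ have no
smooth compactification \cite[Rem.~4.14]{Brion}. For the groups
themselves, the bound can be dropped:

\begin{theorem}\label{thm:groups}
Every smooth algebraic group $G$ over a perfect field of characteristic
$p>0$, viewed as a homogeneous space under $G \times G$, has an snc
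compactification.
\end{theorem}

Theorem \ref{thm:groups} was known for adjoint groups \cite{DP, Strickland},
tori \cite{CTHS} and reductive groups \cite[Sec.~6.2]{BK}; see \cite{Nath}
for reductive group schemes. Smooth compactifications of some other
spherical homogeneous spaces are studied in \cite{Huruguen}. In work on
Brauer groups of general homogeneous spaces in characteristic $p$, the
existence of a smooth compactification has been assumed or circumvented;
see \cite{BDH, Lucchini}.

Resolution of singularities in positive characteristic was the subject of
several announcements in 2026. The report \cite{Report} sketches a proof
over perfect fields of characteristic large with respect to the dimension.
It also mentions an anonymous formal proof in all characteristics, which
we have not examined; see also \cite{Hu}. None of this is used here, and we
know of no published version compatible with group actions. Over an
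imperfect field, resolution would give regular compactifications, whereas
those of Theorem \ref{thm:main} are smooth.

Our proof builds the compactification from the structure of the
stabilizer. The key step is Proposition \ref{prop:alt}, an alternative for
subgroup schemes of a semisimple group. Such a subgroup lies in a proper
parabolic subgroup, or in a proper saturated subgroup with reductive
neutral component, or it contains a Frobenius kernel, or it is close to a
finite group of Lie type. In the second case, saturation forces a suitable
geometric invariant theory quotient to have diagonalizable stabilizers. In
the last case, the Lang map absorbs the wild part of the stabilizer. The
outcome is a tame stack, to which Bergh's destackification \cite{Bergh}
applies. To pass through unipotent radicals, we extend the semisimple
homogeneous vector bundles at every stage.

Saturation is due to Nori and Serre \cite{Nori, Serre}, and for group
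schemes to Deligne \cite{Deligne}. We use the structure theorem of
\cite{BDP}, and results of \cite{Guralnick, GHTT} that rest on the
classification of finite simple groups. Invariant-theoretic quotients of
the wonderful compactification were considered by Kannan \cite{Kannan},
and the Lang map was combined with complete collineations by Lafforgue
\cite{Lafforgue}. Lemma \ref{lem:unip} uses a variant of McNinch's linear
filtrations \cite{McNinch}.

Section \ref{sec:red} sets up the inductive statement and proves the
geometric reductions, in any positive characteristic. Section
\ref{sec:sub} treats subgroups of semisimple groups and completes the
proof of Theorem \ref{thm:main}. Section \ref{sec:app} contains the proof
of Theorem \ref{thm:groups}, further cases in small characteristic, and a
description of what is left open.

\section{Proof of Theorem \ref{thm:main}: models and reductions}
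\label{sec:red}

An algebraic group is a group scheme of finite type over a field.
Subgroups, intersections, stabilizers and centralizers are
scheme-theoretic. Reductive groups are smooth and connected, and modules
over algebraic groups are finite-dimensional. A homogeneous space under a
smooth group is a nonempty smooth scheme of finite type with an action
that is transitive on geometric points. By Nagata's theorem, an affine
group is linearly reductive if and only if its neutral component is of
multiplicative type and its component group has order prime to $p$. This
class is closed under subgroups, quotients and extensions.

From now on $k$ is a separably closed field of characteristic $p$, with
algebraic closure $\kb$. We write $k_0$ for the ground field of the
theorems.

A \emph{triple} $(G,H,\Sigma)$ consists of a smooth connected algebraic
$k$-group $G$, a subgroup $H$, and a group $\Sigma$ of semilinear
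automorphisms of $G_\kb$ preserving $H_\kb$. We require that $k$ be a
separable closure of a field of definition $k_1$ of $G$ and $H$, such that
$\Gal(k/k_1)$ and the conjugations by $H(\kb)$ generate a subgroup of
finite index of $\Sigma$. We may replace $k_1$ by a finite extension.
Hence any $G$-stable object of finite presentation over $k$, such as a
coherent subsheaf of an equivariant sheaf, has finitely many
$\Sigma$-translates. Stability under $\Sigma$ always refers to the base
change to $\kb$. We keep the letter $\Sigma$ for the induced groups on
stable subgroups, quotients and coverings.

Let $X = G/H$, with the action $\sigma(gH) = \sigma(g)H$ of $\Sigma$. A
\emph{model} of $X$ is a smooth proper algebraic stack $\cX$ with a
$G$-action and an equivariant dense open immersion $j : X \to \cX$, such
that:

\smallskip\noindent
(M1) $\cX$ has finite inertia, diagonalizable geometric stabilizers, and
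projective coarse space.

\smallskip\noindent
(M2) $\cX \setminus X$ is a union of smooth divisors $D_1, \ldots, D_r$
(possibly disconnected) with normal crossings.

\smallskip\noindent
(M3) Every $\sigma \in \Sigma$ extends to $\cX_\kb$ and preserves each
$D_i$.

\smallskip

An $H$-module $W$ defines a locally free $G$-sheaf $\cE(W)$ on $X$. A
\emph{$\sigma$-isomorphism} $W \to W'$ is a $\sigma$-semilinear bijection
$W_\kb \to W'_\kb$ compatible with $\sigma : H_\kb \to H_\kb$. It induces
an isomorphism $\cE(W)_\kb \to \cE(W')_\kb$ over $\sigma$. A \emph{lattice
system} on $\cX$ assigns to each semisimple $H$-module $W$ a $G$-stable
locally free coherent subsheaf $\bar\cE(W) \subset j_*\cE(W)$ extending
$\cE(W)$, in such a way that every $\sigma$-isomorphism $W \to W'$, for
$\sigma \in \Sigma$, carries $\bar\cE(W)_\kb$ onto $\bar\cE(W')_\kb$.

We call the triple \emph{resolvable} if:

\smallskip\noindent
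(R1) Semisimple $H$-modules remain semisimple over $\kb$.

\smallskip\noindent
(R2) $X$ has a model with a lattice system.

\smallskip\noindent
Note that (R1) implies that socles of $H$-modules commute with base change
to $\kb$.

If a model $\bar X$ is a scheme, we write $\bar X^{1/m}$ for the stack of
$m$th roots of all the $D_i$. It is again a model.

\begin{lemma}\label{lem:destack}
If $(G,H,\Sigma)$ is resolvable, then $X$ has a model $\bar X$ which is a
scheme, such that $\bar X^{1/m}$ carries a lattice system for some $m$.
\end{lemma}

\begin{proof}
Let $\cX$ be as in (R2). We use \cite[Thm.~1.2]{Bergh}, which applies to a
smooth stack with finite inertia, diagonalizable and generically trivial
stabilizers, and an ordered normal crossings family of smooth divisors. It
gives a sequence $\cX' \to \cX$ of blow-ups in smooth centers and root
constructions along the boundary. The coarse space $\bar X$ of $\cX'$ is
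smooth with simple normal crossings boundary, and $\cX'$ is a root stack
of $\bar X$ along that boundary. The sequence commutes with base change and
with smooth stabilizer-preserving morphisms.

Applying this functoriality to $j$ and to $X \to \Spec(k)$ shows that $X$
is not modified. Applying it to the action and the projection
$G \times \cX \to \cX$, and to each $\sigma$, shows that $G$ and $\Sigma$
act on $\cX'$ and $\bar X$, preserving each member of the boundary.
Blow-ups induce projective morphisms of coarse spaces and root
constructions induce isomorphisms, so $\bar X$ is projective. For $m$
sufficiently divisible, we pull back the lattices along the equivariant
morphism $\bar X^{1/m} \to \cX' \to \cX$.
\end{proof}

Let $X_0$ be a homogeneous space under a smooth group $G_0$ over $k_0$,
and let $k$ be a separable closure of $k_0$. Choose $x \in X_0(k)$. Put
$G = (G_0^0)_k$ and let $H$ be the stabilizer of $x$ in $G$. The group
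$\Pi = G_0(\kb) \rtimes \Gal(k/k_0)$ acts on $X_0(\kb)$ and, semilinearly,
on $G_\kb$. Let $\Sigma$ be the group of automorphisms induced by the
stabilizer $\Pi_x$. Then $(G,H,\Sigma)$ is a triple, where $k_1$ is a field
of definition of $x$.

\begin{lemma}\label{lem:descent}
If this triple is resolvable, then $X_0$ has an snc compactification.
\end{lemma}

\begin{proof}
The connected components of $(X_0)_k$ are translates $gX$ of $X = G/H$,
with $g \in G_0(k)$. Compactify each of them by the corresponding
translate of the scheme $\bar X$ of Lemma \ref{lem:destack}. The
stabilizer of $X$ in $\Pi$ is $G(\kb)\Pi_x$, and its action extends to
$\bar X_\kb$, preserving each $D_i$. So $\Pi$ acts on the union of these
compactifications over $\kb$.

A rational map which is a morphism over $\kb$ is a morphism over $k$.
Hence $G_0(k) \rtimes \Gal(k/k_0)$ acts over $k$, and therefore so does
$(G_0)_k$. We conclude by Galois descent for projective schemes.
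\end{proof}

We now give criteria for resolvability. Say that a $\Sigma$-stable
subgroup $K \subset G$ is \emph{rigid in $G$} if there are $G$-modules
$V_\lambda$, permuted by each $\sigma \in \Sigma$ up to
$\sigma$-isomorphism, whose restrictions to $K$ are absolutely simple and
represent each class of simple $K$-modules exactly once.

\begin{lemma}\label{lem:clifford}
Let $K$ be a normal subgroup of $H$ which is rigid in $G$. Assume that
$H/K$ satisfies {\rm (R1)}, and that some model of $X$ has a lattice
system for the semisimple $H/K$-modules. Then $(G,H,\Sigma)$ is
resolvable.
\end{lemma}

\begin{proof}
Let $W$ be a semisimple $H$-module. Then $W_\lambda = \Hom_K(V_\lambda,W)$
is an $H/K$-module. The evaluation map
$\bigoplus_\lambda V_\lambda \otimes W_\lambda \to W$ is $H$-linear and
injective, and its image is the $K$-socle. This image meets each simple
$H$-submodule, so the map is bijective. The $H$-submodules of
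$V_\lambda \otimes W_\lambda$ correspond to those of $W_\lambda$, both
over $k$ and over $\kb$. So $W_\lambda$ is semisimple and (R1) holds for
$H$.

Since $V_\lambda$ is a $G$-module, we have
$\cE(W) = \bigoplus V_\lambda \otimes \cE(W_\lambda)$. Put
$\bar\cE(W) = \bigoplus V_\lambda \otimes \bar\cE(W_\lambda)$. A
$\sigma$-isomorphism $W \to W'$ is a sum of tensor products of
$\sigma$-isomorphisms $V_\lambda \to V_{\lambda'}$ of $G$-modules and
$W_\lambda \to W'_{\lambda'}$ of $H/K$-modules. Hence it respects these
lattices.
\end{proof}

\begin{lemma}\label{lem:unip}
Let $U$ be a smooth connected unipotent normal subgroup of $G$, stable
under $\Sigma$. Assume either that $k = \kb$, or that $U$ has a filtration
by $\Sigma$-stable normal subgroups of $G$ whose quotients are vector
spaces on which $G$ acts linearly and $\Sigma$ semilinearly. If
$(G/U, UH/U, \Sigma)$ is resolvable, then so is $(G,H,\Sigma)$.
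\end{lemma}

\begin{proof}
Put $\bar H = UH/U$. The normal unipotent subgroup $H \cap U$ acts
trivially on semisimple $H$-modules. So these are the semisimple
$\bar H$-modules, and (R1) holds for $H$. We will write $G/H \to G/UH$ as
a tower of affine bundles and compactify them one at a time.

\emph{Step 1: degree filtrations.}
For a commutative affine group $V$, let $M(V) = \Hom(V,\bG_a)$. This is a
module over the twisted polynomial ring $k[\tau]$, where $\tau$ is the
$p$th power map. The functor $M$ is an anti-equivalence from algebraic
groups killed by the Verschiebung to finitely generated modules, and
vector groups correspond to free modules \cite[IV.3.6]{DG}.

A \emph{degree filtration} of such a module $M$ is an increasing
exhaustive filtration by finite-dimensional subspaces $M_i$, zero for
$i \ll 0$, such that $\tau M_i \subset M_{i+1}$ and $\gr M$ is a free
graded $k[\tau]$-module. Freeness means that the linearizations of the
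maps $\tau : \gr_i \to \gr_{i+1}$ are injective. So a submodule inherits a
degree filtration. Any lift of a homogeneous basis of $\gr M$ is a basis
of $M$.

We claim that $U$ has a filtration $U = U_0 \supset U_1 \supset \cdots$ by
$\Sigma$-stable normal subgroups of $G$, such that each
$V = U_j/U_{j+1}$ is a vector group and $M = M(V)$ has a degree filtration
stable under $G$ and $\Sigma$. In the linear case, let $M_i$ be spanned by
the $\tau^e f$, where $f$ is a linear form and $e \leq i$.

If $k = \kb$, refine the derived series of $U$ by the images of the
$p$-power maps; the quotients are vector groups. Choose a
finite-dimensional subspace $M' \subset M$ which generates $M$ and is
stable under $G$ and $\Sigma$, and put $M'_i = \sum_{e \leq i} \tau^e M'$.
The maps $\tau : M'_i/M'_{i-1} \to M'_{i+1}/M'_i$ are surjective, hence
bijective for $i \geq i_0$. Put $M_i = M'_i$ for $i \geq i_0$, and
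$M_i = \tau^{-1}(M_{i+1})$ for $i < i_0$. Then $M_i = \tau^{-1}(M_{i+1})$
for all $i$, so $\tau$ is injective on $\gr M$. The intersection of the
$M_i$ is finite-dimensional and $\tau$-stable, hence zero. Each $M_i$ is
stable under $\Sigma$ and $G(k)$, and thus under the smooth group $G$.
This proves the claim.

\emph{Step 2: the tower.}
The scheme $Q = U_jH/U_{j+1}H$ is the quotient of $V = U_j/U_{j+1}$ by a
subgroup stable under $H$ and $\Sigma$. So $M(Q) \subset M(V)$ has a
degree filtration stable under $H$ and $\Sigma$. If $Q \neq 0$, let $W^*$
be the $H$-socle of its first nonzero term. It is $\Sigma$-stable by (R1).

A basis of $W^*$ extends to a homogeneous basis of $\gr M(Q)$. Hence the
$H$-equivariant homomorphism $Q \to W$ is a coordinate projection
$\bG_a^d \to \bG_a^e$ in suitable coordinates. Its kernel has module
$M(Q)/k[\tau]W^*$, and the quotient filtration is again a stable degree
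filtration. We repeat the construction with this kernel, take preimages in
$U_j$, and multiply by $H$. This yields $\Sigma$-stable subgroups
\[ UH = H_0 \supset H_1 \supset \cdots \supset H_s = H \]
such that $H_{i-1}/H_i$ is an affine space on which $H_{i-1}$ acts by
affine transformations. The linear part is a semisimple module $W_i$ for
$H_{i-1}/(H_{i-1} \cap U) = \bar H$.

\emph{Step 3: compactification.}
Put $X_i = G/H_i$, and let $\cX_0$ be a model of $X_0$ with a lattice
system. Assume that $X_{i-1}$ has a model $\cX_{i-1}$ mapping equivariantly
to $\cX_0$. Let $j$ be its open immersion and $D$ its reduced boundary. The
fiberwise affine functions on $X_i \to X_{i-1}$ form an extension
\[ 0 \longrightarrow \cO \longrightarrow \cF \longrightarrow \cE
\longrightarrow 0, \]
where $\cE$ is the pullback of $\cE(W_i^*)$. Let $\bar\cE$ be the pullback
of $\bar\cE(W_i^*)$ to $\cX_{i-1}$.

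As $j$ is affine, the sequence stays exact under $j_*$. Quasi-coherent
sheaves on $[\cX_{i-1}/G]$ are unions of coherent subsheaves
\cite[15.4]{LMB}. So some coherent $G$-subsheaf $\cF_0 \subset j_*\cF$ has
image $\bar\cE$. The sum of the finitely many $\Sigma$-translates of
$\cF_0$ also has image $\bar\cE$, and its intersection with $j_*\cO$ lies
in $\cO(mD)$ for some $m$. Therefore $\cF_0 + \cO(mD)$ is $\Sigma$-stable,
and is an extension of $\bar\cE$ by $\cO(mD)$. Twisting by $-mD$ gives an
exact sequence
\[ 0 \longrightarrow \cO \longrightarrow \bar\cF \longrightarrow
\bar\cE(-mD) \longrightarrow 0 \]
of locally free sheaves, equivariant under $G$ and $\Sigma$.

The projective bundle $\cX_i = {\rm Proj}\,{\rm Sym}(\bar\cF)$ is a model
of $X_i$. Its boundary consists of the pullback of $D$ and the relative
hyperplane defined by the section $1$. Finally, the lattice system of
$\cX_0$ pulls back to one on $\cX_s$.
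\end{proof}

The unipotent radical of a parabolic subgroup $P$ of a reductive group has
a canonical filtration with linear quotients \cite[XXVI.2.1]{SGA3}. So
Lemma \ref{lem:unip} applies to it over any $k$.

In the next two lemmas, $G$ is an extension of an abelian variety $A$ by a
reductive group $G_\aff$. The first is a standard consequence of the
theory of toroidal embeddings.

\begin{lemma}\label{lem:toroidal}
There is a smooth projective $G \times G$-variety $Y$ containing $G$ as a
dense open subset and mapping equivariantly to $A$, such that:

\smallskip\noindent
{\rm (i)} $Y$ satisfies {\rm (M2)} and {\rm (M3)}, and some divisor
$\sum a_i D_i$ with all $a_i > 0$ is ample relative to $A$.

\smallskip\noindent
{\rm (ii)} The stabilizer of any $y \in Y(\kb)$ for the right action of
$G$ is an extension of a diagonalizable group by the unipotent radical of
a parabolic subgroup of $(G_\aff)_\kb$.
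\end{lemma}

\begin{proof}
Assume first that $G$ is reductive. It is split, so it comes from
$\bar\bF_p \subset k$ and we may use \cite[Sec.~6.2]{BK}. The group
$\Sigma$ acts on the based root datum through a finite group. Together
with the Weyl group, this generates a finite group $\Delta$ of
automorphisms of the cocharacter lattice. By \cite{CTHS}, every fan
subdividing the Weyl chambers has a smooth projective $\Delta$-stable
refinement. After a barycentric subdivision, no cone has two rays in the
same $\Delta$-orbit. Let $Y$ be the corresponding toroidal embedding, and
let the $D_i$ be the unions of the $\Sigma$-orbits of boundary components.
Then (M2) and (M3) hold.

Embed $G$ in some $\SL(V)$, and take the fan so fine that $Y$ maps to the
closure of $G$ in $\bP(\End(V) \oplus k)$. The hyperplane at infinity
pulls back to a base point free divisor whose support is the whole
boundary. Since ${\rm Pic}(G)$ is finite, some ample divisor is supported
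on the boundary. Adding a large multiple of the former divisor to the
latter, and summing over $\Sigma$-translates, we get (i).

Up to $G \times G$, any point is of the form $y = \lim_{t \to 0} \lambda(t)$
for a cocharacter $\lambda$. Let $U$ be the group of those $u$ for which
$\lambda(t) u \lambda(t)^{-1}$ tends to $1$. It is the unipotent radical of
a parabolic subgroup, and $yu = \lim \lambda(t) u \lambda(t)^{-1}
\lambda(t) = y$. On the other hand, the right stabilizer of $y$ fixes the
image of $y$ in the wonderful compactification of the adjoint group. The
right stabilizer of that image is the semi-direct product of $U$ with the
center of $Z_G(\lambda)$; see \cite[Sec.~6.1]{BK}. This gives (ii).

In general, let $Y_0$ be as above for $G_\aff$. The conjugation action of
$G$ on $G_\aff$ is by inner automorphisms, so it extends to $Y_0$. Take
$Y = G \times^{G_\aff} Y_0$, with right action
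$[g,y]g' = [gg', g'^{-1} y g']$. It is projective over $A$. Right
stabilizers fix a point of $A$, so they lie in $G_\aff$.
\end{proof}

\begin{lemma}\label{lem:git}
Let $S \subset G$ be a $\Sigma$-stable affine subgroup having a normal
reductive subgroup $R$ with $S/R$ finite. Assume that $S_\kb \cap U$ is
trivial or infinite, whenever $U$ is the unipotent radical of a parabolic
subgroup of $(G_\aff)_\kb$. Then there is an open subset $Y^s$ of $Y$,
containing $G$ and stable under right translation by $S$, such that
$[Y^s/S]$ is a model of $G/S$. Moreover, $Y^s$ is stable under right
translation by the centralizer of $S$.
\end{lemma}

\begin{proof}
Let $R$ act on the right. Consider an ample line bundle $\cL$ which is the
product of $\cO(\sum a_i D_i)$, with all $a_i > 0$, and a pullback from
$A$. We give the first factor its canonical linearization, and the second
the trivial one; recall that $R$ acts trivially on $A$.

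For a point $y$ and a cocharacter $\lambda$ of $R$, let $\mu_i(y,\lambda)$
be the weight of $\lambda$ on the fiber of $\cO(D_i)$ at
$\lim_{t \to 0} y\lambda(t)$. We choose the sign so that, for $y \in G$, it
is the order of contact of this curve with $D_i$. By the Hilbert--Mumford
criterion \cite[Thm.~2.1]{MFK}, $y$ is semistable (resp.\ stable) if and
only if $\sum a_i \mu_i(y,\lambda) \geq 0$ (resp.\ $>0$) for all
nontrivial $\lambda$. Hence the stable locus $Y^s$ contains $G$. It is
also preserved by $\Sigma$, by left translations, and by right
translations normalizing $R$.

We claim that, for general $(a_i)$, every semistable point is stable. Fix a
maximal torus $T$ of $R$. The reduced neutral components of the
stabilizers in $T$ of the points of $Y$ form a finite set of subtori. Let
$T'$ be a nontrivial one, and $C$ a component of $Y^{T'}$. Then $T'$ acts
on $\cO(D_i)|_C$ by a character $\chi_i$.

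The $\chi_i$ are not all trivial. Otherwise, at a point of $C$, the torus
$T'$ acts trivially on the normal line to each $D_i$ through that point.
Now $C$ is smooth, and its tangent space is the $T'$-fixed part of that of
$Y$. So $C$ lies in no $D_i$ and therefore meets $G$, where $T'$ acts
freely. This is a contradiction. Since ampleness is an open condition, we
may thus choose the $a_i$ so that $\sum a_i \chi_i \neq 0$ for each of the
finitely many pairs $(T',C)$.

Suppose that $y$ is semistable but not stable. Then some nontrivial
$\lambda$ has weight $0$ at $y$, and the limit $y_0$ is semistable and
fixed by $\lambda$. After translating by $R$, we may assume that $\lambda$
lies in $T$. The reduced neutral component of $T_{y_0}$ is then
nontrivial, and acts trivially on $\cL_{y_0}$ by semistability. This
contradicts the choice of the $a_i$ and proves the claim.

It follows that $R$ acts properly on $Y^s$ with projective quotient
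\cite[Cor.~2.5]{MFK}. The same holds for $S$, as $S/R$ is finite. For
$y \in Y^s(\kb)$, let $U$ be as in Lemma \ref{lem:toroidal} (ii). Then
$S_\kb \cap U$ lies in the finite group $S_y$, so it is trivial. Hence
$S_y$ is diagonalizable. Finally, smoothness and (M2) descend along the
faithfully flat map $Y^s \to [Y^s/S]$.
\end{proof}

\begin{lemma}\label{lem:ind}
Let $G = G' \times Z$, with both factors $\Sigma$-stable and $G'$
reductive, and let $\pi : G \to G'$ be the projection. Let $S \subset G'$
be a smooth $\Sigma$-stable subgroup such that $S = S^0 \cdot \pi(H)$.
Assume one of the following:

\smallskip\noindent
{\rm (a)} $S$ is parabolic.

\smallskip\noindent
{\rm (b)} $S$ satisfies the assumptions of Lemma \ref{lem:git} in $G'$,
and $S/S^0$ has order prime to $p$.

\smallskip\noindent
Put $G_1 = S^0 \times Z$ and $H_1 = H \cap G_1$. If $(G_1,H_1,\Sigma)$ is
resolvable, then so is $(G,H,\Sigma)$.
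\end{lemma}

\begin{proof}
Let $W$ be a simple $H$-module. Its $H_1$-socle commutes with base change
to $\kb$, so it is stable under $H(\kb)$, and hence under $H$. Thus $W$ is
semisimple over $H_1$ and remains so over $\kb$. Since
$H/H_1 = S/S^0$ is \'etale of order prime to $p$, we get (R1).

Put $X_1 = G_1/H_1 = (S \times Z)/H$, so that $X = G' \times^S X_1$. Let
$\bar X_1$ and $m$ be given by Lemma \ref{lem:destack}. Each component of
$S \times Z$ contains a $\kb$-point $h$ of $H$. This point acts on $X_1$ as
the element $\sigma = {\rm int}(h)$ of $\Sigma$. It acts on the bundle of
a semisimple $H$-module $W$ through the $\sigma$-isomorphism
$w \mapsto hw$. Hence $S \times Z$ acts on $\bar X_1$ and on
$\bar X_1^{1/m}$, preserving each boundary divisor and the lattice
attached to $W|_{H_1}$.

Let $Y^s = G'$ in case (a), and let $Y^s$ be given by Lemma \ref{lem:git}
in case (b). Put
\[ \cX = [\,(Y^s \times \bar X_1^{1/m})/S\,], \]
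where $G'$ acts on the first factor and $Z$ on the second. This is a smooth
proper stack satisfying (M2) and (M3). The above lattices descend to a
lattice system on it.

It remains to check (M1). The root stack is a quotient $[T/\bG_m^r]$,
where the scheme $T$ parametrizes a point $x \in \bar X_1$, bases $e_i$ of
the lines $\cO(D_i)_x$, and scalars $t_i$ such that the canonical section
of $\cO(D_i)$ takes the value $t_i^m e_i$ at $x$. The group $S$ acts on $T$
and commutes with $\bG_m^r$. So the stabilizers of $\cX$ are subgroups of
groups $S_y \times \bG_m^r$ with $y \in Y^s$, and are diagonalizable.

As $S$ is smooth and affine, $\bar X_1$ has an $S$-linearized ample line
bundle. A power of it descends to the coarse space of $\cX$, and is ample
on the fibers of the proper map to the projective scheme $Y^s/S$. Hence
that coarse space is projective.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: subgroups of semisimple groups}
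\label{sec:sub}

Until the end of the proof of Proposition \ref{prop:alt}, we consider a
triple $(G,H,\Sigma)$ where $G = \prod G_i$ is semisimple and simply
connected, with simple factors $G_i$, and $p > 2n(G)+1$. The case $G = 1$
is trivial. Otherwise $p \geq 7$, and the Coxeter numbers are at most
$n(G)$. So the center of $G$ is \'etale of order prime to $p$, and each
$\fg_i = \Lie(G_i)$ is a simple Lie algebra and a simple $G_i$-module.

For $p \geq 7$, the table in the introduction gives the least dimension of
a nontrivial module of a simply connected simple group \cite{Luebeck}. It
follows that $n(G_1) \leq n(G)$ for every reductive subgroup $G_1$. Let
$V_i$ be a restricted $G_i$-module of this least dimension, and let $\rho$
be the representation of $G$ on $V = \bigoplus V_i$. Its kernel is central
and \'etale.

The \emph{height} of a representation is the maximum of
$\sum_{\alpha > 0} \langle \lambda, \alpha^\vee \rangle$ over its weights
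$\lambda$. Both $\rho$ and the adjoint representation have height less
than $p$.

We use the exponential of \cite{Serre}; see also
\cite[2.2 and Sec.~4]{BDP}. It is a canonical $G$-equivariant isomorphism
$\exp$ from the nilpotent variety of $\fg$ to the unipotent variety of
$G$, with inverse $\log$. Being canonical, it commutes with semilinear
isomorphisms and is defined over any field of definition of $G$. It
restricts to an isomorphism $\Lie(U) \to U$ for the unipotent radical $U$
of any parabolic subgroup. The map $t \mapsto \exp(tx)$ is a homomorphism
with tangent vector $x$. We put $u^t = \exp(t \log u)$. For a
representation $r$ of height less than $p$,
\begin{equation}\label{eqn:exp}
r(\exp x) = \sum_{i<p} \frac{dr(x)^i}{i!}, \qquad
r(u^t) = \sum_{i<p} \binom{t}{i} (r(u) - 1)^i .
\end{equation}

Call a subgroup $S$ \emph{saturated} if $S_\kb$ contains the group
$\{\exp(tx)\}$ whenever $x$ is nilpotent and either $x \in \Lie(S_\kb)$ or
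$\exp(x) \in S(\kb)$. (This is ``doubly saturated'' in \cite{BDP}.)
Intersections and open subgroups of saturated groups are saturated. So are
unipotent radicals of parabolic subgroups and, by (\ref{eqn:exp}),
stabilizers of subspaces of $\fg$. A finite saturated unipotent group is
trivial. If $S$ is saturated, then its unipotent elements lie in $S^0$, so
$S/S^0$ has order prime to $p$.

We quote two results.

\begin{theorem}[{\cite[Thm.~2.5]{BDP}}]\label{thm:bdp}
Let $S \subset G_\kb$ be saturated. Then $S^0_\red$ and its unipotent
radical $R(S)$ are normal in $S$. If $R(S)$ is trivial, then
$S^0 = M \cdot S^0_\red$, where $M$ is a connected central subgroup of
$S^0$ of multiplicative type.
\end{theorem}

\begin{theorem}[{\cite[Thm.~A]{Guralnick}, \cite[Prop.~7]{GHTT}}]
\label{thm:ghtt}
Let $K \subset \prod \GL(V_i)(\kb)$ be a finite group generated by
elements of $p$-power order, where $p \geq 2\dim(V_i) + 2$ for all $i$.
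Assume that no projection of $K$ has a nontrivial normal $p$-subgroup.
Then there are a simply connected semisimple $\bF_p$-group $\cG$ and a
representation $r$ of $\cG_\kb$ on $\bigoplus (V_i)_\kb$, of height less
than $\max \dim(V_i)$, such that $r(\cG(\bF_p)) = K$.
\end{theorem}

Here the first reference shows that each $V_i$ is a semisimple $K$-module,
and the second then provides $\cG$ and $r$.

\begin{lemma}\label{lem:rad}
Let $S$ be a saturated $k$-subgroup of $G$. Then $R(S_\kb)$ is saturated
and defined over $k$.
\end{lemma}

\begin{proof}
Let $B \subset \End(V)$ be the smallest linear subspace containing the
scheme $\rho(S)$. It is a subalgebra; let $J$ be its radical. The simple
$B$-modules have dimension less than $p$, so $B/J$ is a separable algebra.
Thus $J_\kb$ is the radical of $B_\kb$.

The normal $k$-subgroup $R^+ = S \cap \rho^{-1}(1+J)$ of $S$ is saturated
by (\ref{eqn:exp}). Every $x \in \Lie(R^+_\kb)$ is nilpotent, and hence is
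tangent to a subgroup $\{\exp(tx)\}$ of $R^+_\kb$. So $R^+$ is smooth. Its
neutral component is unipotent and normal, so it lies in $R(S_\kb)$.
Conversely, $R(S_\kb)$ is unipotent and normal in $S_\kb$. It therefore
acts trivially on the composition factors of $V_\kb$, and lies in
$R^+_\kb$.
\end{proof}

\begin{lemma}\label{lem:sat}
Assume that $H$ lies in no proper $\Sigma$-stable parabolic subgroup, and
in no proper smooth saturated $\Sigma$-stable subgroup with reductive
neutral component. Then every saturated $\Sigma$-stable subgroup
$S \supset H$ contains a $\Sigma$-stable product $L_1$ of simple factors of
$G$ such that $S/L_1$ is linearly reductive.
\end{lemma}

\begin{proof}
We first show that $R(S_\kb)$ is trivial for every such $S$. Otherwise, by
Lemma \ref{lem:rad}, there is a nontrivial smooth connected unipotent
$k$-subgroup $U$ which is saturated, $\Sigma$-stable and normalized by
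$H$. Choose $U$ of maximal dimension, and let $Q$ be the stabilizer of
$\Lie(U)$ in $G$. It is saturated and $\Sigma$-stable, and contains $H$
and $U$.

Since $U = \exp(\Lie(U))$, the group $Q(\kb)$ is the normalizer of $U$ in
$G(\kb)$. So $U_\kb \subset R(Q_\kb)$, and equality holds by maximality
and Lemma \ref{lem:rad}. By a theorem of Borel and Tits
\cite[30.3]{Humphreys}, $(Q_\kb)_\red$ is then a proper parabolic
subgroup. It is normal in $Q_\kb$ by Theorem \ref{thm:bdp}, and is its own
normalizer. Thus $Q$ is parabolic, contrary to our assumption.

Now let $L_0$ be the derived group of the reductive group
$(S_\kb)^0_\red$. By Theorem \ref{thm:bdp}, it is normal in $S_\kb$ with
linearly reductive quotient, and $S^0_\kb = M \cdot L_0$ for a central
subgroup $M$ of multiplicative type. As $n(L_0) \leq n(G)$, the center of
$L_0$ is \'etale and $\fl_0 = \Lie(L_0)$ is perfect. Hence
$\Lie(S_\kb) = \Lie(M) \oplus \fl_0$, and $\fl_0$ is its derived algebra.
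In particular, $\fl_0$ is defined over $k$.

Let $Q$ now be the stabilizer of $\fl_0$. It is saturated and
$\Sigma$-stable, and contains $S$. By the first part of the proof,
$Q^0_\kb$ is the product of a reductive group and a central subgroup $M'$.
We have $M' \subset Z_G(L_0) \subset Q_\kb$. The group $Z_G(L_0)$ is
smooth, as $p$ is very good for $G$ \cite[Thm.~1.2]{BMRT}. So $Q$ is
smooth with reductive neutral component, and our assumption forces
$Q = G$.

Thus $\fl_0$ is the Lie algebra of a product $L_1$ of simple factors. This
product is generated by groups $\{\exp(tx)\}$ with $x \in \fl_0$. Hence it
lies in $S$, and so in $L_0$. It equals $L_0$ for dimension reasons.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $K \subset G(k)$ be a finite subgroup generated by unipotent elements.
Assume that the groups $\{u^t\}$, for $u \in K$ unipotent, generate $G$,
and that no projection of $K$ to a simple factor has a nontrivial normal
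$p$-subgroup. Then $K$ is perfect, and is the fixed subgroup of a
surjective endomorphism $F$ of $G$ with zero differential. Every
semilinear automorphism of $G_\kb$ preserving $K$ commutes with $F$. If
$\Sigma$ preserves $K$, then $K$ is rigid in $G$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:ghtt} to $\rho(K)$, and discard the $\bF_p$-simple
factors of $\cG$ on which $r$ is trivial. The bound on the height shows
that the Coxeter numbers of $\cG$ are at most $n(G)$, so the exponential is
available for $\cG$. The group $\cG(\bF_p)$ is perfect and generated by
its unipotent elements $u$ \cite[12.4]{Steinberg}. The groups $\{u^t\}$
generate $\cG_\kb$, because the elements $\log u$ span the nilradicals of
two opposite Borel subalgebras.

By (\ref{eqn:exp}), it follows that $r(\cG_\kb) = \rho(G_\kb)$. As $\cG$ is
simply connected, $r$ lifts to a surjective homomorphism
$\tilde r : \cG_\kb \to G_\kb$. We have $\tilde r(\cG(\bF_p)) = K$, since
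both groups are generated by unipotent elements and $\rho$ is injective on
these.

Since $p > 3$, an isogeny between simply connected simple groups is a
power of Frobenius followed by an isomorphism. As $r$ has height less than
$p$, the map $\tilde r$ either kills a given simple factor or sends it
isomorphically onto a simple factor of $G$. Its graph is generated by the
$k$-subgroups $\{(u^t, \tilde r(u)^t)\}$, so $\tilde r$ is defined over
$k$. We may thus write
\[ \cG_k = \prod_{i \in I} \cG_i, \qquad G = \prod_{j \in J} \cG_j,
\qquad J \subset I, \]
with $\tilde r$ the projection.

The Frobenius endomorphism $\varphi$ of $\cG_k$ maps $\cG_i$ onto a factor
$\cG_{\varphi(i)}$, and $J$ meets every $\varphi$-orbit in $I$. For
$j \in J$, let $d_j$ be the least positive integer such that
$\varphi^{d_j}(j) \in J$. Define $F$ to be $\varphi^{d_j}$ on $\cG_j$. The
points of $\cG(\bF_p)$ are the families $(x_i)$ with
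$x_{\varphi(i)} = \varphi(x_i)$. Therefore $\tilde r$ maps $\cG(\bF_p)$
isomorphically onto the fixed subgroup of $F$.

We next characterize $F$ in terms of $K$. Let $i,j \in J$, and let
$\theta : \cG_j \to \cG_i$ be an isogeny over $\kb$ such that
$\theta(x_j) = x_i$ for all $x \in K$. Write
$\theta = \alpha \circ \varphi^d$ with $\alpha$ an isomorphism. The
relation $\alpha(x_{\varphi^d(j)}) = x_i$ holds on $\cG(\bF_p)$, hence on
the groups $\{u^t\}$, and hence on $\cG_\kb$. This forces
$i = \varphi^d(j)$ and $\alpha = {\rm id}$. So, for fixed $j$, the
restriction of $F$ to $\cG_j$ is the unique such isogeny of least degree
greater than $1$. Consequently, a semilinear automorphism preserving $K$
commutes with $F$, and permutes the factors compatibly with the $d_j$.

By Steinberg's restriction theorem \cite[13.3]{Steinberg}, the simple
$\cG(\bF_p)$-modules are the restrictions of the $p$-restricted simple
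$\cG_k$-modules, each occurring once. On $\cG(\bF_p)$, the component of
index $\varphi^e(j)$ is the image under $\varphi^e$ of the component of
index $j$. By the tensor product theorem \cite[II.3.17]{Jantzen}, the
simple $K$-modules are thus the restrictions of the simple $G$-modules
whose highest weight is $p^{d_j}$-restricted on each $\cG_j$. Again each
occurs once. This set of $G$-modules is permuted by the automorphisms
preserving $K$.
\end{proof}

\begin{proposition}\label{prop:alt}
At least one of the following holds:

\smallskip\noindent
{\rm (a)} $H$ lies in a proper $\Sigma$-stable parabolic subgroup.

\smallskip\noindent
{\rm (b)} $H$ lies in a proper smooth saturated $\Sigma$-stable subgroup
with reductive neutral component.

\smallskip\noindent
{\rm (c)} $\Lie(H)$ contains some $\fg_i$.

\smallskip\noindent
{\rm (d)} $G = L \times C$ with $\Sigma$-stable factors, and $L$ has a
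surjective endomorphism $F$ with zero differential, commuting with
$\Sigma$, with the following properties. The fixed subgroup $K$ of $F$ is
finite, perfect, rigid in $G$ and normal in $H$. The quotient $H/K$ is
linearly reductive. The projection of $H$ to $L$ is \'etale, and
$l F(l)^{-1}$ is central for each of its points $l$.
\end{proposition}

\begin{proof}
Assume that (a), (b) and (c) fail. Let $B \subset \End(\fg)$ be the
smallest linear subspace containing the scheme $\Ad(H)$. It is a
subalgebra, and its formation commutes with field extensions. The subgroup
$S = \Ad^{-1}(B)$ is $\Sigma$-stable and contains $H$. It is saturated by
(\ref{eqn:exp}), and it preserves every $H$-stable subspace of $\fg_\kb$.
Let $L_1 \subset S$ be given by Lemma \ref{lem:sat}. Then:

\smallskip\noindent
$(*)$ \emph{Every $H$-stable subspace of $\Lie(L_1)$ is a sum of some of
the $\fg_i$.}

\smallskip

Since (c) fails, $(*)$ shows that $\Lie(H \cap L_1) = 0$. So $H \cap L_1$
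is a finite constant group, centralized by $H^0$. Let $K$ be the subgroup
generated by its unipotent elements. It is $\Sigma$-stable and normal in
$H$. The quotient $H/K$ is an extension of a subgroup of $S/L_1$ by a group
of order prime to $p$, so it is linearly reductive.

Let $L \subset L_1$ be generated by the groups $\{u^t\}$, for $u \in K$
unipotent. By equivariance of $\exp$, it is centralized by $H^0$ and
normalized by $H$. By $(*)$, its Lie algebra is that of a product $L'$ of
simple factors. This Lie algebra contains each $\log u$, so
$L \subset L'$, and hence $L = L'$. Let $C$ be the product of the other
simple factors.

Let $N$ be the largest normal $p$-subgroup of the projection of $K$ to a
factor $G_i$ of $L$. The span of $\log N$ is $H$-stable. It acts on $V_i$
by strictly triangular matrices in a suitable basis, so it is not $\fg_i$.
By $(*)$ it is zero, and $N$ is trivial. Lemma \ref{lem:finite} now applies
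to $K \subset L$ and provides $F$.

The group $H^0$ projects into the \'etale center of $L$, hence trivially.
So the projection of $H$ to $L$ is \'etale. Conjugation by any point $l$
of this projection preserves $K$, and thus commutes with $F$. As $F$ is
surjective, $l F(l)^{-1}$ is central.
\end{proof}

We can now prove the inductive statement.

\begin{proposition}\label{prop:main}
Let $(G,H,\Sigma)$ be a triple, where $H$ is affine and $G$ is an
extension of an abelian variety by a reductive group $G_\aff$. Assume that
$G$ is affine or $k = \kb$. If $p > 2n(G)+1$, then the triple is
resolvable.
\end{proposition}

\begin{proof}
We use induction on $\dim(G)$.

\emph{We may assume that $G = G' \times Z$, with $G'$ semisimple and simply
connected and $Z$ a semi-abelian variety.} Indeed, let $G'$ be the simply
connected cover of the derived group of $G_\aff$. Let $Z$ be the product of
the radical of $G_\aff$ and the largest anti-affine subgroup $G_\ant$. Then
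$Z$ is central and semi-abelian, and $G = G_\aff \cdot G_\ant$; see
\cite[Sec.~4]{Brion}. So $G' \times Z \to G$ is an isogeny. Its kernel
embeds in the center of $G'$, and is therefore \'etale. The action of
$\Sigma$ lifts to $G' \times Z$.

Suppose that the triple formed with the preimage of $H$ is resolvable. The
kernel acts trivially on $X$, and hence on the scheme $\bar X$ of Lemma
\ref{lem:destack}. So $G$ acts on $\bar X$ and $\bar X^{1/m}$, and
preserves the lattices of the semisimple $H$-modules. Condition (R1) is
inherited as well.

\emph{We may assume that $\Lie(H)$ contains no $\fg_i$}, where the $G_i$ are
the simple factors of $G'$. Let $K_i = G_i$ if $G_i \subset H$. Otherwise,
let $K_i$ be the largest Frobenius kernel of $G_i$ contained in $H$. The
product $K$ of the $K_i$ is normal in $G$ and $\Sigma$-stable. It is rigid
in $G$, because the simple modules of an $r$th Frobenius kernel are the
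restrictions of the $p^r$-restricted simple modules
\cite[II.3.15]{Jantzen}. By Lemma \ref{lem:clifford}, we may replace $G$
and $H$ with $G/K$ and $H/K$. Then $H$ contains the first Frobenius kernel
of no simple factor, which is the assertion.

Let $\pi : G \to G'$ be the projection. As $Z$ is central, the commutator
of two points of $\pi(H)$, with values in any scheme, lies in $H$. Since
$\fg_i = [\fg_i,\fg_i]$, it follows that $\Lie(\pi(H))$ contains no $\fg_i$
either. We apply Proposition \ref{prop:alt} to $(G',\pi(H),\Sigma)$; case
(c) is excluded.

In case (a), let $P$ be the parabolic subgroup. By Lemmas \ref{lem:ind}
and \ref{lem:unip}, it suffices to treat the image of $H$ in
$P/R_u(P) \times Z$. This group has smaller dimension, and $n$ has not
increased, so the induction hypothesis applies.

In case (b), let $S$ be the saturated subgroup, and replace it with its
open subgroup $S^0 \cdot \pi(H)$. Its intersection with the unipotent
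radical of a parabolic subgroup is saturated, hence trivial or infinite.
Also, $S/S^0$ has order prime to $p$. By Lemma \ref{lem:ind}, we are
reduced to the group $S^0 \times Z$, and the induction hypothesis applies
again.

In case (d), we have $G = L \times C \times Z$. The group $K$ is perfect,
so it lies in $H$. It is normal in $H$ and rigid in $G$. By the
Lang--Steinberg theorem \cite[10.1]{Steinberg} and the vanishing of $dF$,
the map
\[ \psi : G \longrightarrow G, \qquad
(l,c,z) \longmapsto (l F(l)^{-1}, c, z) \]
induces an isomorphism of varieties $G/K \to G$. It commutes with
$\Sigma$. For points $g$ of $G$ and $h$ of $H$, we have
$\psi(gh) = \psi(g)\psi(h)$, because the first component of $\psi(h)$ is
central. So $\psi$ identifies $H/K$ with a $\Sigma$-stable subgroup $S$ of
$Z(L) \times C \times Z$, and identifies $X$ with $G/S$. The action of
$g = (l,c,z)$ on $X$ becomes
\begin{equation}\label{eqn:twist}
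x \longmapsto g \, x \, F(l)^{-1} .
\end{equation}

The group $S \cap G_\aff$ is an extension of a subgroup of $\pi(H)/K$ by a
subgroup of a torus, so it is linearly reductive. The quotient
$S/(S \cap G_\aff)$ is finite, since $S$ is affine. Hence $S$ satisfies the
assumptions of Lemma \ref{lem:git}, with $R$ a torus. As $L$ centralizes
$S$, the action (\ref{eqn:twist}) extends to $Y^s$ and commutes with $S$.
Therefore $[Y^s/S]$ is a model of $X$.

Each $S$-module $W$ gives a vector bundle $[(Y^s \times W)/S]$ on this
model, and these bundles form a lattice system for $H/K$. Moreover, $H/K$
satisfies (R1): either $k = \kb$, or $S \subset G_\aff$ is linearly
reductive. We conclude by Lemma \ref{lem:clifford}.
\end{proof}

\medskip

\noindent
{\sc End of the proof of Theorem \ref{thm:main}}.

By Lemma \ref{lem:descent}, it suffices to show that the associated triple
$(G,H,\Sigma)$ is resolvable. If $G$ is reductive, this is Proposition
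\ref{prop:main}.

Otherwise $k = \kb$. The largest anti-affine subgroup $H_\ant$ is central
in $G$ and $\Sigma$-stable. It acts trivially on $X$ and on all
$H$-modules. Dividing by it, we may assume that $H$ is affine. By
Chevalley's theorem, $G$ is an extension of an abelian variety by a smooth
connected affine group. Let $U$ be the unipotent radical of the latter.
Then $(G/U, UH/U, \Sigma)$ is resolvable by Proposition \ref{prop:main},
and Lemma \ref{lem:unip} completes the proof.

\section{Some applications}
\label{sec:app}

Section \ref{sec:red} makes no assumption on $p$. This gives results in
small characteristics as well.

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Take the neutral element as base point. The associated triple consists of
$G^0 \times G^0$, its diagonal, and a group $\Sigma$ acting diagonally. Let
$U$ be the unipotent radical of the affine part of $G^0$. Applying Lemma
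\ref{lem:unip} to $U \times U$, we may assume that $U$ is trivial.

Then the variety $Y$ of Lemma \ref{lem:toroidal} is a model. Any module $W$
of the diagonal extends to $G^0 \times G^0$ through the first projection.
This identifies $\cE(W)$ with the trivial bundle with fiber $W$, and the
sheaves $\cO_Y \otimes W$ form a lattice system. Now apply Lemma
\ref{lem:descent}.
\end{proof}

Next, the bound of Theorem \ref{thm:main} may be computed in a parabolic
subgroup containing the stabilizer, and is sometimes unnecessary.

\begin{proposition}\label{prop:parabolic}
Let $G$ be a reductive group over a field of characteristic $p > 0$, let
$P$ be a parabolic subgroup, and let $H$ be a subgroup of $P$. Assume that
$p > 2n(P)+1$, or that the image of $H$ in $P/R_u(P)$ is linearly
reductive. Then $G/H$ has an snc compactification.
\end{proposition}

\begin{proof}
In the associated triple, $P$ is $\Sigma$-stable. By Lemma \ref{lem:ind}
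(a) with $Z$ trivial and Lemma \ref{lem:unip}, it suffices to show that
$(P/R_u(P), \bar H, \Sigma)$ is resolvable, where $\bar H$ is the image of
$H$. In the first case, this is Proposition \ref{prop:main}. In the second
case, Lemma \ref{lem:git} applies to $S = \bar H$. The model
$[Y^s/\bar H]$ carries the lattices $[(Y^s \times W)/\bar H]$, and (R1) is
clear.
\end{proof}

In particular, $G/H$ has an snc compactification in every characteristic
if $H$ is linearly reductive or lies in a Borel subgroup. Taking for $P$
the stabilizer of a composition series, we also obtain:

\begin{corollary}\label{cor:gl}
Let $V$ be a finite-dimensional vector space over a field of
characteristic $p$, and $H$ a subgroup scheme of $\GL(V)$. If all
composition factors of the $H$-module $V$ have dimension less than
$(p-1)/2$, then $\GL(V)/H$ has an snc compactification.
\end{corollary}

\begin{remark}\label{rem:open}
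We do not settle Brion's question in two situations. The first is that of
general stabilizers when $p \leq 2n(G)+1$. Proposition \ref{prop:alt} fails
in small characteristic: for example, when $p = 3$, the binary icosahedral
subgroup of $\SL_2(\bF_9)$ satisfies none of (a)--(d) in $\SL_2$. The
quotient stacks of Lemma \ref{lem:git} may then have wild stabilizers, to
which destackification does not apply. The second situation is that of
nonreductive groups over imperfect fields, such as wound unipotent groups,
for which one can only expect regular compactifications.
\end{remark}

\end{document}
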